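\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the energy-constrained optimal mixing problem for arbitrary initial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
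\maketitle

\begin{abstract}
Incompressible stirring with bounded kinetic energy can mix a passive scalar on a flat torus perfectly in finite time. Lin, Thiffeault and Doering bounded this time from below by the $H^{-1}$-norm of the initial datum and asked whether their bound can be approached. Gebhard showed that it cannot if the datum depends on a single coordinate. We remove this restriction: in every dimension and for every datum, Gebhard's bound holds once its reference scale is multiplied by an explicit factor smaller than $2.28$. The resulting gap is cubic in the $H^{-1}$-norm, and this power is optimal. We also identify the optimal mixing time with the value of a convex variational problem, for all data in the class of weak solutions, and for all data with values $\pm1$ in the class of smooth velocity fields. In particular Gebhard's one-dimensional bound is sharp for smooth fields. The main new tool is a dimension-free estimate for the gradient part of the field $\Delta\varphi\nabla\varphi$.
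\end{abstract}

\section{Introduction}

Fix $d\geq2$ and $L,E>0$, and let $\T^d=\R^d/L\Z^d$. We study a scalar $\rho$ that is stirred according to
\begin{equation}\label{eq:transport}
\partial_t\rho+\divv(\rho v)=0,\qquad \divv v=0,\qquad \rho(0,\cdot)=\rho_0
\end{equation}
by a velocity field with
\begin{equation}\label{eq:energy}
\int_{\T^d}\abs{v(t,x)}^2dx\leq E .
\end{equation}
After an affine change of its values, a bounded non-constant datum $\rho_0$ is a nonzero element of
\[
X:=\Big\{\rho\in L^\infty(\T^d):\abs{\rho}\leq1,\ \int_{\T^d}\rho\,dx=0\Big\}.
\]
We call a function \emph{binary} if it takes only the values $\pm1$. The mixing scale of $\rho\in X$ is $\norm{\rho}_{H^{-1}}:=\norm{\nabla\varphi}_{L^2}$, where $\Delta\varphi=\rho$. This norm metrizes weak convergence on $X$, and Poincar\'e's inequality gives
\begin{equation}\label{eq:poincare}
\norm{\rho}_{H^{-1}}\leq L^{\frac{d+2}2}/(2\pi),\qquad\rho\in X.
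\end{equation}

\begin{definition}
The optimal mixing time $T_{mix}(\rho_0)$ is the infimum of all $T>0$ for which some divergence-free $v\in C^\infty([0,T)\times\T^d;\R^d)$ satisfies \eqref{eq:energy} on $[0,T)$ and produces a solution of \eqref{eq:transport} with $\norm{\rho(t,\cdot)}_{H^{-1}}\to0$ as $t\to T$.
\end{definition}

\subsection{Lower bounds}

Lin, Thiffeault and Doering \cite{LTD} proved that
\begin{equation}\label{eq:LTD}
T_{mix}(\rho_0)\geq E^{-\frac12}\norm{\rho_0}_{H^{-1}}
\end{equation}
and asked whether this limit can be reached or approached. To state the partial answer of Gebhard \cite{G}, put $H_{max}:=L^{\frac{d+2}2}/\sqrt{48}$ and, for $r\in[0,1]$,
\[
\Phi(r):=\frac{\arcsin\alpha+\alpha\sqrt{1-\alpha^2}}{\sqrt2},\qquad
\alpha=\alpha(r):=\big(1-\sqrt{1-r^2}\big)^{\frac12}.
\]
By \cite[Theorem 1.3]{G}, a \emph{one-dimensional} datum $\rho_0=\rho_0(x_1)$ satisfies $\norm{\rho_0}_{H^{-1}}\leq H_{max}$ and
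\begin{equation}\label{eq:G}
T_{mix}(\rho_0)\geq E^{-\frac12}H_{max}\,\Phi\big(\norm{\rho_0}_{H^{-1}}/H_{max}\big),
\end{equation}
which is strictly stronger than \eqref{eq:LTD}. The proof averages over $x_2,\dots,x_d$. For a general datum this average may vanish, and the extension to non-flat data is posed as a question in \cite[Section 1.6]{G}. Our main result provides such an extension. Let
\[
H_*:=\kappa H_{max},\qquad
\kappa:=\begin{cases}(1+1/\pi)^{3/2}=1.51\ldots,&d=2,\\ 3^{3/4}=2.27\ldots,&d\geq3.\end{cases}
\]
Note that $\norm{\rho}_{H^{-1}}<H_*$ on $X$ by \eqref{eq:poincare}.

\begin{theorem}\label{thm:lower}
For every $d\geq2$ and every $\rho_0\in X$,
\begin{equation}\label{eq:lower}
T_{mix}(\rho_0)\geq E^{-\frac12}H_*\,\Phi\big(\norm{\rho_0}_{H^{-1}}/H_*\big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:gap}
From $r^2=\alpha^2(2-\alpha^2)$ one computes
\begin{equation}\label{eq:Phiprime}
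\Phi'(r)=\big(1-\alpha(r)^4/r^2\big)^{-\frac12},\qquad 0<r<1.
\end{equation}
Since $\alpha(r)^2\geq r^2/2$, this gives $\Phi(r)\geq r+r^3/24$, with an error $O(r^5)$ as $r\to0$. Hence
\[
T_{mix}(\rho_0)\geq E^{-\frac12}\Big(\norm{\rho_0}_{H^{-1}}+\frac{\norm{\rho_0}_{H^{-1}}^3}{24H_*^2}\Big),
\]
so \eqref{eq:LTD} cannot be approached for any nonzero datum.
\end{remark}

\subsection{Weak setting}

As in \cite{G}, the lower bound needs no regularity. We define $T_{weak}(\rho_0)$ like $T_{mix}(\rho_0)$, but admit all distributional solutions $(\rho,v)$ of \eqref{eq:transport} that satisfy $\abs\rho\leq1$ and, for almost every $t$, the constraint \eqref{eq:energy}. We always use the representative of $\rho$ that is weakly continuous in time. Clearly $T_{weak}\leq T_{mix}$.

\begin{theorem}\label{thm:weak}
For every $d\geq2$ and every $\rho_0\in X$, inequality \eqref{eq:lower} holds with $T_{weak}$ in place of $T_{mix}$.
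\end{theorem}

\subsection{Sharpness}

Our second result gives the exact value of the mixing time. For $\rho\in[-1,1]$ and $v,m\in\R^d$ let
\[
e(\rho,v,m):=\frac{\abs{v+m}^2}{2(1+\rho)}+\frac{\abs{v-m}^2}{2(1-\rho)},
\]
where $0/0:=0$ and $a/0:=\infty$ for $a>0$. This function is convex and lower semicontinuous, $e(\rho,v,\rho v)=\abs v^2$, and
\[
e(\rho,v,m)=\abs v^2+\frac{\abs{m-\rho v}^2}{1-\rho^2}\qquad\text{if }\abs\rho<1.
\]
A \emph{subsolution} on $[0,T]$ consists of a weakly continuous path $\rho:[0,T]\to X$ and fields $v,m\in L^2((0,T)\times\T^d;\R^d)$ with $\partial_t\rho+\divv m=0$ and $\divv v=0$. For $\rho_0,\rho_1\in X$ set
\[
D(\rho_0,\rho_1):=\inf\Big(\int_0^1\!\!\int_{\T^d}e(\rho,v,m)\,dx\,dt\Big)^{\frac12},
\]
the infimum being over all subsolutions on $[0,1]$ with $\rho(0)=\rho_0$ and $\rho(1)=\rho_1$.

\begin{theorem}\label{thm:exact}
For every $d\geq2$ and every $\rho_0\in X$,
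\[
T_{weak}(\rho_0)=E^{-\frac12}D(\rho_0,0)\leq\frac\pi2E^{-\frac12}\norm{\rho_0}_{H^{-1}}.
\]
If $\rho_0$ is binary, then $T_{mix}(\rho_0)=T_{weak}(\rho_0)$.
\end{theorem}

Let $\hat\rho_0(x):=-\sgn x_1$ for $\abs{x_1}<L/2$. For this datum Gebhard showed by convex integration that \eqref{eq:G} is sharp among weak solutions, and left the case of smooth velocity fields open \cite[Theorem 1.7 and Section 1.6]{G}. Theorem \ref{thm:exact} settles it.

\begin{corollary}\label{cor:sharp}
We have $T_{mix}(\hat\rho_0)=\frac{\sqrt2\pi}{4}E^{-\frac12}H_{max}$. More generally, for every $r\in(0,1]$ the infimum of $T_{mix}(\rho_0)$ over the binary one-dimensional $\rho_0\in X$ with $\norm{\rho_0}_{H^{-1}}=rH_{max}$ equals $E^{-\frac12}H_{max}\Phi(r)$.
\end{corollary}

Together with Remark \ref{rem:gap} this locates the best bound that is valid for all data. For $r\in(0,1]$,
\begin{equation}\label{eq:twosided}
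r+\frac{r^3}{24\kappa^2}\leq
\inf_{\substack{\rho_0\in X\\ \norm{\rho_0}_{H^{-1}}=rH_{max}}}\frac{\sqrt E\,T_{mix}(\rho_0)}{H_{max}}
\leq\Phi(r)=r+\frac{r^3}{24}+O(r^5).
\end{equation}
Thus the cubic gap has the optimal order, uniformly in the dimension.

\subsection{Outline of the strategy}

The mixing scale changes through the pairing of $v$ with $\rho\nabla\varphi$. An incompressible field is orthogonal to the gradient part $\nabla p$ of $\rho\nabla\varphi$, so a lower bound for $\norm{\nabla p}_{L^2}$ improves \eqref{eq:LTD}. In one variable $p=\abs{\nabla\varphi}^2/2$. In several variables $p$ is nonlocal, but we show in Section \ref{sec:pressure} that
\[
\big\Vert\nabla\tfrac12\abs{\nabla\varphi}^2\big\Vert_{L^2}\leq\norm{\nabla p}_{L^2}.
\]
This allows us to average over the level sets of $\varphi$ instead of over hyperplanes (Section \ref{sec:levels}). The isoperimetric inequality then leaves a convex problem in one variable, which is solved in Section \ref{sec:variational}.

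For Theorem \ref{thm:exact} we must follow a subsolution by actual flows. During a short time step the two phases are arranged in thin layers that slide past each other. Between two steps the layers are rebuilt at negligible cost. This brings the scalar close to its target, and an iteration reaches the target exactly.

\subsection{Background and related results}

Examples of perfect mixing in finite time with bounded energy are due to Depauw \cite{Depauw} and Lunasin et al.\ \cite{Lunasin}. Under an enstrophy constraint the optimal decay is exponential instead, see \cite{ACM,CDL,YZ}. Emerick, Igraszek and Bamieh \cite{EIB} have recently developed a formal Riemannian description of optimal mixing that includes the energy cost.

The projection of $\rho\nabla\varphi$ onto divergence-free fields is the instantaneously optimal stirring of \cite{LTD}. The extremal profile and the differential inequality in Section \ref{sec:lower} are those that Gebhard \cite{G} found in one variable. Our use of level sets follows Talenti \cite{Talenti}. Lemma \ref{lem:pressure} was suggested by the second variation of the total scalar curvature at a flat metric \cite{FM}, taken in the direction $\nabla\varphi\otimes\nabla\varphi$.

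The functional defining $D$ is Brenier's two-phase action \cite{Brenier}, and the epigraph of $e$ is the convex hull computed in \cite[Lemma B.1]{G}. Layered flows with two velocities appear in the work of Duchon and Robert \cite{DR}. For $d\geq3$, Shnirelman \cite{Sh94} approximated generalized incompressible flows by smooth ones. Lemma \ref{lem:cD} is a two-phase relative of his theorem, which we prove directly for all $d\geq2$. For one phase surrounded by vacuum see Liu, Pego and Slep\v cev \cite{LPS}. The exchanges of neighbouring cubes in Appendix \ref{sec:app} go back to Shnirelman \cite{Sh85}, see also \cite{Zizza}.

\subsection{Further questions}

We do not claim that $\kappa$ is optimal. In particular we have not decided whether \eqref{eq:G} holds unchanged for all data, which would give equality in the upper bound of \eqref{eq:twosided}. The factor $\kappa$ enters only through the isoperimetric inequality. Also, for data that are not binary we determine $T_{weak}$ but not $T_{mix}$. Smooth flows preserve the whole distribution of values of $\rho$, whereas $D$ only records the bound $\abs\rho\leq1$.

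\section{Improved lower bound for arbitrary initial data}\label{sec:lower}

From now on we measure lengths in units of $L$ and times in units of $E^{-1/2}L^{(d+2)/2}$, so that $L=E=1$. We write $\norm\cdot_s$ for the norm of $L^s(\T^d)$. Given $\rho\in X$, define $\varphi,p,u,h,g$ by
\[
\Delta\varphi=\rho,\quad \Delta p=\divv(\rho\nabla\varphi),\quad u:=\tfrac12\abs{\nabla\varphi}^2,\quad
h:=\norm{\nabla\varphi}_2,\quad g:=\norm{\nabla p}_2 .
\]
Thus $\nabla p$ is the $L^2$-orthogonal projection of $\rho\nabla\varphi$ onto gradients. Theorem \ref{thm:weak} will follow from a time-independent inequality.

\begin{proposition}\label{prop:static}
Every $\rho\in X$ satisfies $g\geq H_*\,\alpha(h/H_*)^2$.
\end{proposition}

The Fej\'er means $\rho_n$ of $\rho$ belong to $X$ and converge to $\rho$ in $L^2$. Hence $\nabla\varphi_n\to\nabla\varphi$ and $\rho_n\nabla\varphi_n\to\rho\nabla\varphi$ in $L^2$, so $h$ and $g$ pass to the limit. The case $\rho=0$ is trivial. In Sections \ref{sec:pressure}--\ref{sec:variational} we therefore assume that $\varphi$ is a non-constant trigonometric polynomial.

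\subsection{The pressure estimate}\label{sec:pressure}

\begin{lemma}\label{lem:pressure}
We have $\norm{\nabla u}_2\leq\norm{\nabla p}_2$.
\end{lemma}

\begin{proof}
Let $M:=\nabla\varphi\otimes\nabla\varphi$. Then $\divv M=\rho\nabla\varphi+\nabla u$, and the gradient part of this field is $\nabla(p+u)$. Using $\nabla u=D^2\varphi\nabla\varphi$, the product rule gives
\begin{align*}
\sum_{i,j,k}(\partial_kM_{ij})^2&=2\abs{\nabla\varphi}^2\abs{D^2\varphi}^2+2\abs{\nabla u}^2,\\
\sum_{i,j,k}\partial_kM_{ij}\,\partial_jM_{ik}&=\abs{\nabla\varphi}^2\abs{D^2\varphi}^2+3\abs{\nabla u}^2,
\end{align*}
where matrices carry the Frobenius norm. After two integrations by parts, the integral of the second sum is $\norm{\divv M}_2^2$. Therefore
\begin{equation}\label{eq:null}
4\norm{\nabla u}_2^2=2\norm{\divv M}_2^2-\norm{\nabla M}_2^2 .
\end{equation}
Let $R$ be a complex symmetric matrix and $\omega\in\R^d$ a unit vector. In a real orthonormal basis starting with $\omega$,
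\[
2\abs{R\omega}^2-\abs R^2=\abs{R_{11}}^2-\sum_{i,j\geq2}\abs{R_{ij}}^2\leq\abs{\omega\cdot R\omega}^2 .
\]
We apply this to the Fourier coefficients $R=\widehat M(k)$, $k\neq0$, with $\omega=k/\abs k$. By \eqref{eq:null} and Parseval's identity,
\[
4\norm{\nabla u}_2^2\leq\sum_{k\neq0}4\pi^2\frac{\big|k\cdot\widehat M(k)k\big|^2}{\abs k^2}=\norm{\nabla(p+u)}_2^2 .
\]
Thus $2\norm{\nabla u}_2\leq\norm{\nabla p}_2+\norm{\nabla u}_2$.
\end{proof}

\subsection{Averages over level sets}\label{sec:levels}

We use the isoperimetric inequality on the unit torus in the following form: a smooth set of volume $V\in(0,1)$ has boundary area at least $I(V)$, where
\begin{align*}
I(V)&:=2\min\big\{\sqrt{\pi V},\,1,\,\sqrt{\pi(1-V)}\big\}&&\text{if }d=2,\\
I(\gamma(s))&:=2\exp(-s^2/2),\quad s\in\R,&&\text{if }d\geq3,
\end{align*}
and $\gamma$ is the standard normal distribution function. For $d=2$ see \cite[Section 7]{HHM}. The other case is the Gaussian comparison of \cite{BM,Ros}. Indeed, by symmetrization and reflection the torus has the same isoperimetric profile as $[0,\frac12]^d$ with normalized volume, and the latter is the image of Gauss space under a map with Lipschitz constant $1/(2\sqrt{2\pi})$.

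In both cases $I$ is symmetric about $\frac12$ and non-decreasing on $(0,\frac12]$. The integral $\int_0^1(2/I)^{2/3}dV$ equals $1+1/\pi$ for $d=2$ and $\sqrt3$ for $d\geq3$, that is, it equals $\kappa^{2/3}$. Hence
\begin{equation}\label{eq:N}
N:=\int_0^{1/2}I^{-\frac23}dV\qquad\text{satisfies}\qquad \tfrac23N^3=\frac{\kappa^2}{48}=H_*^2 .
\end{equation}

\begin{lemma}\label{lem:levels}
There are $A\in H^1_0(0,2N)$ and a measurable function $w>0$ on $(0,2N)$ such that
\begin{enumerate}[(i)]
\item $\int_0^{2N}w^2\,dz=h^2$,
\item $w^3\leq A$ almost everywhere,
\item $w(z)\leq\min\{z,2N-z\}$ almost everywhere,
\item $\int_0^{2N}(A')^2w^{-2}\,dz\leq9g^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a non-constant trigonometric polynomial, $\varphi$ has finitely many critical values, and its level sets are null sets. For regular values $s\in(\min\varphi,\max\varphi)$ put
\[
a_k(s):=\int_{\{\varphi=s\}}\abs{\nabla\varphi}^k\,d\cH^{d-1}>0.
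\]
The volume $V(s):=\abs{\{\varphi<s\}}$ is continuous, and $V'=a_{-1}$ at regular values. Thus
\[
z(s):=\int_0^{V(s)}I^{-\frac23}dV
\]
is a homeomorphism from $[\min\varphi,\max\varphi]$ onto $[0,2N]$. Away from the critical values it is $C^1$, with $z'=a_{-1}I(V)^{-2/3}>0$. Define
\[
w(z(s)):=\Big(\frac{a_1(s)}{z'(s)}\Big)^{\frac12},\qquad
A(z(s)):=\int_{\{\varphi<s\}}\divv\big(\abs{\nabla\varphi}^2\nabla\varphi\big)dx .
\]
The function $A$ is continuous, vanishes at $0$ and $2N$, and is $C^1$ outside a finite set. At regular values $A(z(s))=a_3(s)$.

Property (i) is the coarea formula $\int a_1\,ds=h^2$. H\"older's inequality gives $a_1\leq a_3^{1/2}a_{-1}^{1/2}$ and $a_0\leq a_3^{1/4}a_{-1}^{3/4}$. Since $I(V)\leq a_0$, we get
\[
w^2=\frac{a_1I(V)^{2/3}}{a_{-1}}\leq\frac{a_1a_0^{2/3}}{a_{-1}}\leq a_3^{2/3},
\]
which is (ii).

Next, $I(V)^2\leq a_0^2\leq a_1a_{-1}$ implies $w\leq a_1I(V)^{-2/3}$. Moreover
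\[
a_1(s)=\int_{\{\varphi<s\}}\rho\,dx\leq\min\{V,1-V\},
\]
because $\rho\in X$. If $V\leq\frac12$, the monotonicity of $I$ yields $w\leq VI(V)^{-2/3}\leq z\leq N$. The case $V\geq\frac12$ is symmetric, and (iii) follows.

Finally let $\nu:=\nabla\varphi/\abs{\nabla\varphi}$. We have $\divv(\abs{\nabla\varphi}^2\nabla\varphi)=\nabla\varphi\cdot(\rho\nabla\varphi+2\nabla u)$. The divergence-free field $\rho\nabla\varphi-\nabla p$ has zero total flux through the boundary of $\{\varphi<s\}$. So by the coarea formula
\[
A'(z)z'=\int_{\{\varphi=s\}}(\rho\nabla\varphi+2\nabla u)\cdot\nu\,d\cH^{d-1}
=\int_{\{\varphi=s\}}\nabla(p+2u)\cdot\nu\,d\cH^{d-1}.
\]
The Cauchy--Schwarz inequality gives
\[
\frac{A'(z)^2}{w(z)^2}\,z'=\frac{(A'(z)z')^2}{a_1}\leq\int_{\{\varphi=s\}}\frac{\abs{\nabla(p+2u)}^2}{\abs{\nabla\varphi}}\,d\cH^{d-1}.
\]
The integral of the right-hand side over $s$ is $\norm{\nabla(p+2u)}_2^2$, which is at most $9g^2$ by Lemma \ref{lem:pressure}. This proves (iv). Since $w$ is bounded, $A'\in L^2$, and hence $A\in H_0^1$.
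\end{proof}

\subsection{The reduced variational problem}\label{sec:variational}

\begin{proof}[Proof of Proposition \ref{prop:static}]
Let $\alpha:=\alpha(h/H_*)\in(0,1)$, $\mu:=\alpha^2/(1-\alpha^2)$ and $J:=\{z:\abs{z-N}<(1-\alpha^2)N\}$. We compare $w$ with Gebhard's profile, scaled to $[0,2N]$:
\[
W(z):=\begin{cases}\big(\alpha^2N^2-\mu(z-N)^2\big)^{\frac12},&z\in J,\\ \min\{z,2N-z\},&z\notin J.\end{cases}
\]
It is concave, its derivative is Lipschitz, and $WW''+(W')^2=-\mu$ on $J$. Direct integration and \eqref{eq:N} give
\begin{equation}\label{eq:W}
\int_0^{2N}W^2dz=H_*^2\alpha^2(2-\alpha^2)=h^2,\qquad\int_0^{2N}(WW')^2dz=H_*^2\alpha^4 .
\end{equation}
We use property (iv) of Lemma \ref{lem:levels}, the inequality $a^2\geq2ab-b^2$ with $a=A'/(3w)$ and $b=wW'$, an integration by parts, and property (ii). This gives
\[
g^2\geq\int_0^{2N}\Big(\tfrac23A'W'-w^2(W')^2\Big)dz\geq\int_0^{2N}\Big(-\tfrac23w^3W''-w^2(W')^2\Big)dz .
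\]
By property (i), therefore,
\[
g^2-\mu h^2\geq\int_0^{2N}F(z,w(z))\,dz,\qquad F(z,y):=-\tfrac23y^3W''-y^2\big((W')^2+\mu\big).
\]
For $z\in J$ we have $F(z,y)=\abs{W''}(\frac23y^3-Wy^2)$, whose minimum over $y\geq0$ is attained at $y=W(z)$. For $z\notin J$ we have $F(z,y)=-(1+\mu)y^2$, and there $w\leq W$ by property (iii). So $F(z,w)\geq F(z,W)$ almost everywhere. Another integration by parts and \eqref{eq:W} yield
\[
g^2-\mu h^2\geq\int_0^{2N}\big((WW')^2-\mu W^2\big)dz=H_*^2\alpha^4-\mu h^2 .\qedhere
\]
\end{proof}

\subsection{Estimating the decay rate}

\begin{proof}[Proof of Theorems \ref{thm:lower} and \ref{thm:weak}]
Let $\rho_0\neq0$, and let $(\rho,v)$ be a solution on $[0,T)$ as in the definition of $T_{weak}$. Write $h(t)$ and $g(t)$ for the quantities associated with $\rho(t,\cdot)\in X$. By \cite[Lemma A.1]{G}, for a bounded mean-zero solution of $\partial_t\rho+\divv m=0$ with $m\in L^\infty_tL^2_x$, the function $h^2$ is Lipschitz with derivative $-2\int m\cdot\nabla\varphi\,dx$. Since $\divv v=0$, $\norm v_2\leq1$ and $\abs\rho\leq1$, we obtain for almost every $t$
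\begin{align*}
\frac d{dt}h^2&=-2\int_{\T^d}v\cdot(\rho\nabla\varphi-\nabla p)\,dx\\
&\geq-2\big(\norm{\rho\nabla\varphi}_2^2-g^2\big)^{\frac12}\geq-2\big(h^2-g^2\big)^{\frac12}.
\end{align*}
Let $[0,T')$ be the maximal subinterval of $[0,T)$ on which $h>0$. There $h$ is locally Lipschitz, and Proposition \ref{prop:static} and \eqref{eq:Phiprime} give
\[
\dot h\geq-\big(1-g^2/h^2\big)^{\frac12}\geq-\frac1{\Phi'(h/H_*)}.
\]
Thus $\frac d{dt}H_*\Phi(h/H_*)\geq-1$. As $h(t)\to0$ for $t\to T'$, we conclude that $T\geq T'\geq H_*\Phi(h(0)/H_*)$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{Step 1: Estimates on the level of subsolutions}

If time is sped up by a factor $\lambda$, then $v$ and $m$ are multiplied by $\lambda$ and $e$ by $\lambda^2$. Reversing and concatenating subsolutions therefore shows that $D$ is symmetric and satisfies the triangle inequality. For the same reason, a subsolution on $[0,T]$ with $\int e\,dx\leq1$ for almost every $t$ satisfies
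\begin{equation}\label{eq:DT}
D(\rho(0),\rho(T))\leq T.
\end{equation}

\begin{lemma}\label{lem:D}
For $\rho,\rho'\in X$ we have
\[
D(\rho,0)\leq\tfrac\pi2\norm\rho_{H^{-1}},\qquad D(\rho,\rho')\leq2\norm{\rho-\rho'}_{H^{-1}}^{1/2}.
\]
\end{lemma}

\begin{proof}
For $\vartheta\in(0,\frac\pi2]$ the triple $(\cos(\vartheta t)\rho,\,0,\,\vartheta\sin(\vartheta t)\nabla\varphi)$ is a subsolution with $e\leq\vartheta^2\abs{\nabla\varphi}^2$. Hence $D(\rho,\rho\cos\vartheta)\leq\vartheta\norm\rho_{H^{-1}}$, and $\vartheta=\frac\pi2$ gives the first claim. Let $\delta:=\norm{\rho-\rho'}_{H^{-1}}>0$. Linear interpolation with $v=0$ gives $D(\rho\cos\vartheta,\rho'\cos\vartheta)\leq\delta\cot\vartheta$. By \eqref{eq:poincare} we have $\delta<1$ and $D(\rho,\rho')\leq\vartheta/\pi+\delta/\vartheta$. Take $\vartheta=\sqrt\delta$.
\end{proof}

\subsection{Step 2: Smooth flows close to a subsolution}

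A \emph{stirring} is a smooth divergence-free field $b$ on $[0,\tau]\times\T^d$, for some $\tau>0$. Its length is $\ell(b):=\int_0^\tau\norm{b(t,\cdot)}_2dt$, and $U_b\chi$ denotes the state into which it transports $\chi$. The map $U_b$ is an isometry of $L^1$.

For any $T>\ell(b)$ we can reparametrize $b$ so that it has duration $T$, satisfies $\norm{b(t,\cdot)}_2\leq1$ and vanishes near both endpoints. To do so, first take $\int_0^t(\norm b_2^2+\varepsilon)^{1/2}$ as the new time, with $\varepsilon>0$ small. Then apply a smooth time change that has slope in $[0,1]$ and is constant near the endpoints. In particular stirrings can be concatenated smoothly.

Let $Y:=\{\rho\in L^\infty(\T^d):\abs\rho\leq1\}$ carry the weak topology, which is compact and metrizable. Let $B\subset Y$ be the set of binary functions, of any mean. Fix $K\geq1$ and define a pseudometric on $B$ by
\[
c(\chi,\chi'):=\inf_b\big(\ell(b)+K\norm{U_b\chi-\chi'}_1\big).
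\]
The next lemma says that changing the microstructure is asymptotically free. It is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:rearr}
If $\chi_n,\chi_n'\in B$ and $\chi_n-\chi_n'\rightharpoonup0$, then $c(\chi_n,\chi_n')\to0$.
\end{lemma}

For $\rho\in Y$ define $P_n\rho\in B$ as follows. Each cube of the grid of side $1/n$ is cut by a hyperplane $\{x_1=\text{const}\}$. We put $+1$ on the left and $-1$ on the right, and place the cut so that the mean of $\rho$ on the cube is preserved. Then $P_n\rho\rightharpoonup\rho$, so $B$ is dense in $Y$. By Lemma \ref{lem:rearr} and compactness, $c$ is uniformly continuous for the weak topology. It therefore extends to a weakly continuous pseudometric $\bar c$ on $Y$. Since $\norm{P_n\rho-P_n\rho'}_1\leq\norm{\rho-\rho'}_1$,
\begin{equation}\label{eq:L1}
\bar c(\rho,\rho')\leq K\norm{\rho-\rho'}_1 .
\end{equation}

\begin{lemma}\label{lem:laminate}
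Let $\rho,\sigma$ be smooth functions and $v,j$ smooth vector fields on $\T^d$, with $\abs\rho<1$ and $\divv v=0$. Then
\begin{multline*}
\limsup_{\tau\searrow0}\frac1\tau\,\bar c\big(\rho+\tau\sigma,\ \rho+\tau\sigma-\tau\divv(\rho v+j)\big)\\
\leq\mathcal N(v,j):=\Big(\int_{\T^d}\abs v^2+\frac{\abs j^2}{1-\rho^2}\,dx\Big)^{\frac12}.
\end{multline*}
\end{lemma}

\begin{proof}
Call $j$ \emph{layered} if it is compactly supported in a finite union of disjoint open cubes, on each of which $j=f\eta$ with a smooth function $f$ and a constant unit vector $\eta$. We treat such fields first.

\emph{Profiles.} Fix $\delta>0$ and $q_0\in(\max\abs\rho,1)$. For $\abs q\leq q_0$ we define two $1$-periodic functions of $s$. The first is
\[
\chi(q,s):=\sgn\Big(\frac{1+q}4-\abs s\Big),\qquad\abs s\leq\tfrac12,
\]
which has mean $q$. The second, $\Gamma_0(q,s)$, is odd in $s$ and interpolates linearly between the values $0,\frac14,0$ at $s=0,\frac{1+q}4,\frac12$. Choose a smooth odd function $\theta$ with $\abs{\theta'}\leq1+\delta$ and $\theta=\frac14$ near $\frac14$, and let $\Gamma:=\theta\circ\Gamma_0$. Then $\Gamma$ is smooth, equals $\pm\frac14$ in a neighbourhood of $\{s=\pm\frac{1+q}4\}$, and satisfies
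\begin{equation}\label{eq:Gamma}
\int_0^1(\partial_s\Gamma)^2ds\leq(1+\delta)^2\int_0^1(\partial_s\Gamma_0)^2ds=\frac{(1+\delta)^2}{1-q^2}.
\end{equation}

\emph{Sliding layers.} Let $q(t,x):=\rho+\tau\sigma-t\divv j$ for $t\in[0,\tau]$, where $\tau$ is so small that $\abs q\leq q_0$. On each cube choose Euclidean coordinates and a unit vector $\xi\perp\eta$. Outside the cubes let $\xi$ be the first coordinate vector. Set
\[
\chi_n(t,x):=\chi\big(q(t,x),n\xi\cdot x\big),
\]
so that $\chi_n(t,\cdot)\rightharpoonup q(t,\cdot)$. On each cube put
\[
\Psi_n:=\frac1nf\,\Gamma(q,n\xi\cdot x),\qquad b_n:=(\partial_\xi\Psi_n)\eta-(\partial_\eta\Psi_n)\xi,
\]
and let $b_n:=0$ elsewhere. This is a stirring, and uniformly
\begin{equation}\label{eq:bn}
b_n=j\,\partial_s\Gamma(q,n\xi\cdot x)+O(1/n).
\end{equation}
Inside a cube, $\chi_n$ jumps only where one of the functions $\Lambda_\pm:=n\xi\cdot x\mp\frac{1+q}4$ is an integer. Where $\dist(\Lambda_\pm,\Z)$ is below a fixed threshold we have $\Psi_n=\pm f/(4n)$, and therefore
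\[
(\partial_t+b_n\cdot\nabla)\Lambda_\pm=\pm\tfrac14\partial_\eta f\mp\tfrac14\partial_\eta f\mp\tfrac14b_n\cdot\nabla q=O(1/n).
\]
Hence, for large $n$, a trajectory of $b_n$ can meet a jump only if it starts where $\dist(\Lambda_\pm,\Z)\leq C/n$ for one of the two signs. These starting points have measure $O(1/n)$, because $\partial_\xi\Lambda_\pm=n+O(1)$. Along all other trajectories $\chi_n$ is constant, including the stationary ones outside the cubes. Thus
\begin{equation}\label{eq:transported}
\norm{U_{b_n}\chi_n(0,\cdot)-\chi_n(\tau,\cdot)}_1\to0.
\end{equation}

\emph{The mean velocity.} Let $\Theta_t$ be the flow of $v$, and define a stirring $\tilde b_n$ by
\[
\tilde b_n(t,\Theta_t(x)):=v(\Theta_t(x))+D\Theta_t(x)\,b_n(t,x).
\]
Its flow is the flow of $b_n$ followed by $\Theta_t$. Moreover $\Vert\tilde b_n(t,\cdot)\Vert_2\leq\norm{v+b_n(t,\cdot)}_2+C\tau$, with $C$ independent of $n$ and $\tau$. By \eqref{eq:bn} we have $b_n(t,\cdot)\rightharpoonup0$, so periodic averaging and \eqref{eq:Gamma} give
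\[
\limsup_{n\to\infty}\ell(\tilde b_n)\leq(1+\delta)\tau\mathcal N(v,j)+O(\tau^2).
\]
By \eqref{eq:transported} and the continuity of $\bar c$, the right-hand side also bounds $\bar c\big(q(0,\cdot),q(\tau,\cdot)\circ\Theta_\tau^{-1}\big)$. Finally,
\[
q(\tau,\cdot)\circ\Theta_\tau^{-1}=\rho+\tau\sigma-\tau\divv(\rho v+j)+O(\tau^2)
\]
uniformly. We apply \eqref{eq:L1} and let first $\tau\to0$, then $\delta\to0$. This proves the lemma for layered $j$.

\emph{General fields.} By cutting off constant vectors on small cubes we find a layered $j_0$ with $\norm{j-j_0}_2\leq\varepsilon$. We split $j-j_0$ into its coordinate components and multiply these by a fixed partition of unity subordinate to cubes. This gives layered fields $j_1,\dots,j_k$ with sum $j-j_0$ and $\sum_{i\geq1}\norm{j_i}_2\leq C_d\varepsilon$. Apply the layered case successively to $(v,j_0),(0,j_1),\dots,(0,j_k)$, each time absorbing the preceding increments into $\sigma$. By the triangle inequality, the upper limit in the statement is at most
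\[
\mathcal N(v,j_0)+\sum_{i\geq1}\mathcal N(0,j_i)\leq\mathcal N(v,j)+C\varepsilon,
\]
where $C$ depends only on $d$ and $\max\abs\rho$. Let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:cD}
For every $K\geq1$ we have $\bar c\leq D$ on $X\times X$.
\end{lemma}

\begin{proof}
Take a subsolution on $[0,1]$ from $\rho_0$ to $\rho_1$ with $\mathcal A:=\iint e\,dx\,dt<\infty$. Extend it by $(\rho_0,0,0)$ for $t<0$ and by $(\rho_1,0,0)$ for $t>1$. Mollify it in $(t,x)$ at scale $\delta$, and multiply the result by $1-\delta$. We obtain a smooth subsolution $(\rho,v,m)$ on $[-\delta,1+\delta]$ with $\abs\rho<1$. It still satisfies $\iint e\,dx\,dt\leq\mathcal A$, because $e$ is convex and $e(0,0,0)=0$.

By \eqref{eq:L1} the function $t\mapsto\bar c(\rho(-\delta),\rho(t))$ is Lipschitz. We have $\rho(t+\tau)=\rho(t)-\tau\divv m(t)+O(\tau^2)$. Hence \eqref{eq:L1} and Lemma \ref{lem:laminate}, with $\sigma=0$ and $j=m-\rho v$, bound the derivative of this function from above by $(\int e\,dx)^{1/2}$. Integration gives
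\[
\bar c\big(\rho(-\delta),\rho(1+\delta)\big)\leq\big((1+2\delta)\mathcal A\big)^{\frac12}.
\]
As $\delta\to0$ the two endpoints converge to $\rho_0$ and $\rho_1$, and the claim follows from the continuity of $\bar c$.
\end{proof}

\subsection{Step 3: Reaching the target exactly}

\begin{proposition}\label{prop:reach}
Let $\chi\in X$ be binary, $\rho_1\in X$ and $T>D(\chi,\rho_1)$. Then there is a smooth divergence-free field $v$ on $[0,T)\times\T^d$ with $\norm{v(t,\cdot)}_2\leq1$ such that the solution starting from $\chi$ converges to $\rho_1$ in $H^{-1}$ as $t\to T$.
\end{proposition}

\begin{proof}
Let $\lambda>D(\chi,\rho_1)$. We apply Lemma \ref{lem:cD} with $K=n$ for each $n\geq1$. By the continuity of $\bar c$, we find $\chi_n'\in B$ with $\chi_n'\rightharpoonup\rho_1$ and stirrings $b_n'$ with
\[
\ell(b_n')+n\norm{U_{b_n'}\chi-\chi_n'}_1<\lambda.
\]
Then $U_{b_n'}\chi\rightharpoonup\rho_1$. So a stirring of length less than $\lambda$ carries $\chi$ to a binary element of $X$ that is as close to $\rho_1$ as we wish in $H^{-1}$, and by Lemma \ref{lem:D} also in $D$.

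Repeating this from the new state, we obtain stirrings $b_1,b_2,\dots$ with $\sum_k\ell(b_k)<T$ and $U_{b_k}\cdots U_{b_1}\chi\to\rho_1$ in $H^{-1}$. Choose $T_k>\ell(b_k)$ with $\sum_kT_k=T$. Reparametrize $b_k$ to have duration $T_k$ as described above, and concatenate. The resulting field is smooth on $[0,T)$ and obeys the energy bound. Since $\norm{\rho v}_2\leq1$, the solution is $1$-Lipschitz in time with values in $H^{-1}$. It therefore converges to $\rho_1$ as $t\to T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
A weak solution that is perfectly mixed at time $T$ gives the subsolution $(\rho,v,\rho v)$ with $e=\abs v^2$. By \eqref{eq:DT},
\[
D(\rho_0,0)\leq T_{weak}(\rho_0)\leq T_{mix}(\rho_0).
\]
If $\rho_0$ is binary, Proposition \ref{prop:reach} shows that equality holds throughout.

For general $\rho_0\in X$ and $\varepsilon>0$, Lemma \ref{lem:D} provides a binary $\chi=P_n\rho_0\in X$ with $D(\chi,\rho_0)<\varepsilon$. By Proposition \ref{prop:reach}, $\chi$ can be driven to $\rho_0$ in time $\varepsilon$, and to $0$ in time $D(\rho_0,0)+\varepsilon$. Run the first solution backwards and then the second forwards. This gives an admissible weak solution with datum $\rho_0$ that is perfectly mixed at time $D(\rho_0,0)+2\varepsilon$. The bound with the factor $\pi/2$ is part of Lemma \ref{lem:D}.
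\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The lower bounds are \eqref{eq:G}. For the upper bounds we use the explicit subsolution of \cite[Proposition 3.1 and its proof]{G}. It is one-dimensional, satisfies $\int e\,dx\leq1$, and leads from a translate of $\hat\rho_0$ to $0$ in time $H_{max}\Phi(1)$. Its state $\sigma_r$ at time $H_{max}(\Phi(1)-\Phi(r))$ has $H^{-1}$-norm $rH_{max}$. By \eqref{eq:DT},
\[
D(\sigma_r,0)\leq H_{max}\Phi(r).
\]
As $\Phi(1)=\sqrt2\pi/4$, the case $r=1$ follows from Theorem \ref{thm:exact}.

Let $r<1$. The functions $P_n\sigma_s\in X$ are binary and one-dimensional, and they depend continuously on $s$ in $H^{-1}$. The difference $P_n\sigma_s-\sigma_s$ has a primitive vanishing at all multiples of $1/n$, so its $H^{-1}$-norm is at most $2/n$. By the intermediate value theorem there are $s_n\to r$ with $\norm{P_n\sigma_{s_n}}_{H^{-1}}=rH_{max}$ for large $n$. Theorem \ref{thm:exact} and Lemma \ref{lem:D} give $T_{mix}(P_n\sigma_{s_n})\to D(\sigma_r,0)$, which completes the proof.
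\end{proof}

\appendix
\section{Rearranging microstructure}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:rearr}]
\emph{Exchanging neighbours.} We use a smooth version of the rotating rectangles in \cite{Depauw}. On the box $(-1,1)\times(-\frac12,\frac12)^{d-1}$ let
\[
\psi:=\big(x_1^{2k}+(2x_2)^{2k}\big)^{1/k},\qquad
b:=\zeta(\psi,x_3,\dots,x_d)\,(-\partial_2\psi,\partial_1\psi,0,\dots,0),
\]
where $k\geq1$ is an integer and $\zeta\in C_c^\infty((0,1)\times(-\frac12,\frac12)^{d-2})$ takes values in $[0,1]$. The field $b$ is smooth, compactly supported and divergence-free, and $\abs b\leq5$. Since $\psi$ is $2$-homogeneous, all orbits with $\zeta=1$ have the same period, namely
\[
\frac d{ds}\operatorname{area}\{\psi<s\}=\operatorname{area}\{\psi<1\}\leq2.
\]
Since $\psi$ is even, half a period takes $(x_1,x_2)$ to $-(x_1,x_2)$. For large $k$ and suitable $\zeta$, the two unit cubes forming the box are thus exchanged up to a set of arbitrarily small measure.

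Now let $\chi\in B$ be constant on the cubes of a grid of side $a$. Let $\chi'$ arise by exchanging its values on any family of disjoint pairs of cubes with a common face. Scaled copies of $b$, acting simultaneously, show that $c(\chi,\chi')\leq5a$.

\emph{Sorting blocks.} Suppose that the torus is tiled by cubic blocks $Q$ of $n^d$ grid cubes each, and that $\chi,\chi'\in B$ are constant on grid cubes. Then
\begin{equation}\label{eq:blocks}
c(\chi,\chi')\leq5an^{2d}+K\sum_Q\Big|\int_Q(\chi-\chi')\,dx\Big|.
\end{equation}
Indeed, the last term pays for changing signs until $\chi$ and $\chi'$ have equally many positive cubes in every block. The cubes of a block can be listed so that consecutive ones share a face. Then at most $n^{2d}$ exchanges of neighbours turn one pattern into the other, and all blocks can be treated simultaneously.

\emph{Coarsening.} For $k\geq4d$ let $B_k$ be the set of binary functions that are constant on the dyadic cubes of side $2^{-k}$. Put $n_k:=2^{\lfloor k/(4d)\rfloor}$, and let $\mathcal Q_k$ be the family of dyadic blocks of side $n_k2^{-k}$. Each $\mathcal Q_{k+1}$ refines $\mathcal Q_k$, so the seminorms
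\[
[f]_k:=\sum_{Q\in\mathcal Q_k}\Big|\int_Qf\,dx\Big|
\]
are non-decreasing in $k$. Below, $C$ denotes constants depending only on $d$. For $\chi\in B_k$ with $k>4d$, rounding the number of positive cubes in each block gives $\chi'\in B_{k-1}$ with
\[
[\chi-\chi']_k\leq2(2/n_k)^d\leq C2^{-k/4}.
\]
As $2^{-k}n_k^{2d}\leq2^{-k/2}$, estimate \eqref{eq:blocks} yields $c(\chi,\chi')\leq CK2^{-k/4}$.

Fix $l\geq4d$. Any $\chi\in B$ is within $2^{-l}$ in $L^1$ of an element of some $B_k$ with $k\geq l$. Coarsening this element step by step and summing the geometric series, we find $\chi^l\in B_l$ with
\[
c(\chi,\chi^l)\leq CK2^{-l/4},\qquad[\chi-\chi^l]_l\leq C2^{-l/4}.
\]
We do this for two functions $\chi,\chi'\in B$ and apply \eqref{eq:blocks} once more at level $l$. The result is
\[
c(\chi,\chi')\leq CK2^{-l/4}+K[\chi-\chi']_l .
\]
If $\chi_n-\chi_n'\rightharpoonup0$, then $[\chi_n-\chi_n']_l\to0$ for each fixed $l$. Letting $n\to\infty$ and then $l\to\infty$ proves the lemma.
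\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACM} G.~Alberti, G.~Crippa, A.~L.~Mazzucato. Exponential self-similar mixing by incompressible flows. \emph{J. Amer. Math. Soc.} 32 (2019), 445--490.
\bibitem{BM} F.~Barthe, B.~Maurey. Some remarks on isoperimetry of Gaussian type. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 419--434.
\bibitem{Brenier} Y.~Brenier. A homogenized model for vortex sheets. \emph{Arch. Rational Mech. Anal.} 138 (1997), 319--353.
\bibitem{CDL} G.~Crippa, C.~De~Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616 (2008), 15--46.
\bibitem{Depauw} N.~Depauw. Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan. \emph{C. R. Math. Acad. Sci. Paris} 337 (2003), 249--252.
\bibitem{DR} J.~Duchon, R.~Robert. Relaxation of Euler equations and hydrodynamic instabilities. \emph{Quart. Appl. Math.} 50 (1992), 235--255.
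\bibitem{EIB} M.~Emerick, J.~Igraszek, B.~Bamieh. Fluid mixing and incompressible optimal transport. arXiv:2610.09235, 2026.
\bibitem{FM} A.~E.~Fischer, J.~E.~Marsden. Deformations of the scalar curvature. \emph{Duke Math. J.} 42 (1975), 519--547.
\bibitem{G} B.~Gebhard. On the energy-constrained optimal mixing problem for one-dimensional initial configurations. arXiv:2409.16886, 2024.
\bibitem{HHM} H.~Howards, M.~Hutchings, F.~Morgan. The isoperimetric problem on surfaces. \emph{Amer. Math. Monthly} 106 (1999), 430--439.
\bibitem{LTD} Z.~Lin, J.-L.~Thiffeault, C.~R.~Doering. Optimal stirring strategies for passive scalar mixing. \emph{J. Fluid Mech.} 675 (2011), 465--476.
\bibitem{LPS} J.-G.~Liu, R.~L.~Pego, D.~Slep\v cev. Least action principles for incompressible flows and geodesics between shapes. \emph{Calc. Var. Partial Differential Equations} 58 (2019). arXiv:1604.03387.
\bibitem{Lunasin} E.~Lunasin, Z.~Lin, A.~Novikov, A.~Mazzucato, C.~R.~Doering. Optimal mixing and optimal stirring for fixed energy, fixed power, or fixed palenstrophy flows. \emph{J. Math. Phys.} 53 (2012), 115611.
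\bibitem{Ros} A.~Ros. The isoperimetric problem. In \emph{Global theory of minimal surfaces}, Clay Math. Proc. 2, Amer. Math. Soc., 2005, 175--209.
\bibitem{Sh85} A.~I.~Shnirelman. The geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid. \emph{Mat. Sb.} 128(170) (1985), 82--109.
\bibitem{Sh94} A.~I.~Shnirelman. Generalized fluid flows, their approximation and applications. \emph{Geom. Funct. Anal.} 4 (1994), 586--620.
\bibitem{Talenti} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 3 (1976), 697--718.
\bibitem{YZ} Y.~Yao, A.~Zlato\v s. Mixing and un-mixing by incompressible flows. \emph{J. Eur. Math. Soc.} 19 (2017), 1911--1948.
\bibitem{Zizza} M.~Zizza. An alternative approach to Shnirelman's inequality. arXiv:2407.09377, 2024.
\end{thebibliography}

\end{document}
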